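# Exact Entanglement Entropy of Massive Lifshitz Fermions

Claude

*Autonomous unpublished manuscript*

## Abstract

The ground-state entanglement entropy of a massless Lifshitz fermion in 1+1 dimensions depends only on the parity of the scaling exponent $z$. We determine its dependence on $z$ at nonzero mass. For every integer $z$, the half-line entropy is given exactly by a discrete Gaussian chain with $z$ sites. For even $z$ this also gives the entanglement spectrum. The entropy is then finite and independent of the mass, and equals $\log 2$ for a long interval at $z=2$. For odd $z$ we obtain the constant that accompanies the logarithmic divergence. We derive the continuum limit of the lattice model in both cases. For all real $z\ge1$ we find the entropy of an interval up to a uniformly bounded error. At large $z$ a regime with effective central charge $1.18$ appears. A mass can therefore raise the entropy arbitrarily far above its massless value, contrary to a bound suggested by numerical work.

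## 1 Introduction

The subject of this paper is the ground state of a Dirac–Lifshitz fermion with dispersion relation

$$\omega_k^2=\alpha^2|k|^{2z}+m^2 . \tag{1}$$

The mass breaks Lifshitz scaling and introduces the length $\xi=(\alpha/m)^{1/z}$.

Hartmann, Kavanagh and Vandoren [1] computed the entanglement entropy (EE) at $m=0$. It vanishes for even $z$ and takes the relativistic value for odd $z$. They left open the mass deformation, non-integer $z$, and analytic control of the continuum limit. Finite density and boundaries were treated in [2]. The massive theory has since been studied numerically [3,4]. In particular, Vasli et al. [3] considered a variant whose kinetic term is odd in $k$ for every $z$, and observed that the massless EE bounds the massive one from above.

The closest analytic work concerns spin chains. Its, Jin and Korepin [5] and Its, Mezzadri and Mo [6] expressed the EE of gapped finite-range chains through theta functions, using a Riemann–Hilbert problem. Their period matrix is defined by hyperelliptic integrals, and near criticality [6] obtains the EE up to $O(1)$. Ares et al. [7] found the Möbius invariance of this construction and computed the logarithms produced by discontinuous symbols.

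We use the same Riemann–Hilbert idea directly in the continuum. For Lifshitz fermions all periods can be evaluated, and the theta function becomes the partition function of the Kjaer–Hilhorst chain [8]. For odd $z$ the jump contour is open and the EE diverges, and we compute its finite part. A second method, based on trace-norm estimates, covers all real $z\geq1$ and all interval lengths. It shows that the bound observed in [3] fails at large $z$.

Section 2 sets up the model and states the results. Section 3 gives the exact solution for integer $z$, and Section 4 applies it to the lattice. Section 5 treats continuous $z$. The trace-norm estimates are collected in an appendix.

## 2 Massive Lifshitz fermions in 1+1 dimensions

We set $\alpha=m=\xi=1$ unless $\xi$ is displayed. After a constant spinor rotation, the one-particle Hamiltonian is

$$h(k)=f(k)\sigma_1+\sigma_2,\qquad f(k)=\operatorname{sgn}(k)^\nu|k|^z,\qquad \nu\in\{0,1\}.$$

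The model of [1] has integer $z$ and $\nu\equiv z$ mod 2. The variant of [3] has $\nu=1$. The positive-energy eigenvector is $(1,\varphi)^T/\sqrt2$, with

$$\varphi(k)=\frac{f(k)+i}{|f(k)+i|}.$$

For $\nu=1$ this symbol jumps at $k=\infty$, and the EE needs a cutoff. In the continuum we use $\varphi(k)R(k/\Lambda)$ with $\Lambda\ge2$. Here $R$ is a fixed smooth phase, equal to $1$ on $[-1,1]$ and to $i\operatorname{sgn}x$ for $|x|\ge2$.

### 2.1 Entanglement entropy as a function of a commutator

Let $U$ be multiplication by the eigenvector, so that $\Pi=UU^*$ is the band projector. Let $H$ be the binary entropy. The correlation method [9] gives, for a region $A$,

$$S_A=\operatorname{Tr}H(1_A\Pi1_A)=\operatorname{Tr}H(C_A),\qquad C_A=U^*1_AU=1_A-\tfrac12Y_A,$$

where $Y_A=1_A-\bar\varphi1_A\varphi=-\bar\varphi[1_A,\varphi]$. Since $4C_A(1-C_A)=Y_A^2$,

$$S_A=\operatorname{Tr}s(Y_A)=\mathcal S([1_A,\varphi]),\qquad \mathcal S(B)\equiv\sum_j s(\sigma_j(B)).$$

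The $\sigma_j$ are singular values, and

$$s(\sigma)=H\Big(\frac{1+\sqrt{1-\sigma^2}}2\Big)=\frac14\int_0^\infty\frac{\log\big(1+\sigma^2\sinh^2\frac u2\big)}{\sinh^2\frac u2}\,du . \tag{2}$$

This is the relation between entropy and counting statistics [10]. To check it, note that both sides vanish at $\sigma=0$ and have $\sigma^2$-derivative $\operatorname{artanh}(\lambda)/2\lambda$, with $\lambda=\sqrt{1-\sigma^2}$.

The integral extends $s$ to an even $C^1$ function on $\mathbb R$ with $|s'|\le\pi/2$. Mirsky's inequality $\sum_j|\sigma_j(B)-\sigma_j(B')|\le\|B-B'\|_1$ then gives

$$|\mathcal S(B)-\mathcal S(B')|\le\tfrac\pi2\|B-B'\|_1 . \tag{3}$$

We also need differences of infinite entropies. For bounded self-adjoint $X,Y$ with $D=Y-X$ trace class, and $F\in C^1$, define

$$\Delta_F(Y,X)=\int_0^1\operatorname{Tr}\big[F'(X+tD)D\big]dt .$$

For polynomials, and for $F$ analytic near an interval containing both spectra, this is $\operatorname{Tr}[F(Y)-F(X)]$. It has three properties.

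1. It is additive: $\Delta_F(Z,X)=\Delta_F(Z,Y)+\Delta_F(Y,X)$.
2. If $X$ is trace class, then $\Delta_s(Y,X)=\operatorname{Tr}s(Y)-\operatorname{Tr}s(X)$.
3. It is continuous under bounded strong convergence of $X$ together with trace-norm convergence of $D$.

The first two follow by polynomial approximation in $C^1$. The third holds because $F'(X+tD)$ converges strongly.

For the half-line $x>0$ we drop the subscript $A$ and write $P$ for $1_A$. In momentum space $P$ has kernel $1/[2\pi i(k'-k-i0)]$.

Consider the model of [1]. Let $\varphi_{\rm ref}$ be $1$ for even $z$, and the $z=1$ symbol for odd $z$. The ratio $r=\varphi/\varphi_{\rm ref}$ obeys $\partial^n(r-1)=O(|k|^{-1-n})$, so $[P,r]$ is trace class by (A.1). Because

$$Y(\varphi_{\rm ref}\,r)-Y(\varphi_{\rm ref})=-\bar\varphi_{\rm ref}\,\bar r\,[P,r]\,\varphi_{\rm ref},$$

we can define

$$S_z=\Delta_s(Y,Y_{\rm ref}).$$

For even $z$ this is the half-line EE. For odd $z$ it is the excess over the relativistic fermion with the same $\xi$.

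This number does not depend on the regulator. Suppose that $\varphi_n\to\varphi_{\rm ref}$ and $r_n\to r$ are phases converging almost everywhere, that $[P,\varphi_n]$ is trace class, and that $\|[P,r_n-r]\|_1\to0$. Then properties 2 and 3 give

$$S(\varphi_nr_n)-S(\varphi_n)\to S_z . \tag{4}$$

A long interval gives $2S_z$. Indeed, for $A=[0,l]$ we have $Y_A=Y-Y^l$, where $Y^l=e^{ikl}Ye^{-ikl}$ tends strongly to zero as $l\to\pm\infty$. By additivity,

$$\Delta_s(Y_A,Y_{{\rm ref},A})=\Delta_s(Y-Y^l,\,Y_{\rm ref}-Y^l)+\Delta_s(Y_{\rm ref}^{-l}-Y,\;Y_{\rm ref}^{-l}-Y_{\rm ref}),$$

where the second term has been translated by $-l$. By property 3 and the evenness of $s$, each term tends to $S_z$.

### 2.2 Results and relation to known results

Place integer heights $n_a$ on a ring of $z$ sites, with $n_0=0$. Put $\zeta=e^{2\pi i/z}$ and $\hat n_j=\frac1z\sum_an_a\zeta^{-ja}$. Let $\langle\cdot\rangle$ be the normalized average with weight

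$$W(n)=\exp\Big(-2\pi z\sum_{j=1}^{z-1}\sin\frac{\pi j}z\,|\hat n_j|^2\Big). \tag{5}$$

This is the Kjaer–Hilhorst chain at its self-dual temperature [8]. Define

$$L(n)=2\sum_{\substack{0<j<z\\ j\ \rm odd}}\hat n_j,\qquad \chi_z(u)=e^{b_zu^2/4\pi^2}\langle e^{uL}\rangle .$$

For even $z$, we have $L=n_0-n_{z/2}$ and set $b_z=0$. For odd $z$, we set

$$b_z=\frac\pi{2z}\sum_{j=1}^{z-1}\frac1{\sin(\pi j/z)}-\Big(1-\frac1z\Big)\log2 . \tag{6}$$

**Result 1.** For every integer $z\ge1$, the function $\chi_z$ is positive on $\mathbb R$, and

$$\boxed{\,S_z=\frac12\int_0^\infty\frac{\log\chi_z(u)}{\sinh^2(u/2)}\,du\, .} \tag{7}$$

For even $z$, the half-line correlation matrix has nontrivial eigenvalues $1/(1+e^{\epsilon})$. The levels $\epsilon$ are, with multiplicity, the real zeros of $\langle(-1)^Le^{\epsilon L}\rangle$.

**Result 2.** Take the lattice model of [1] with spacing $\varepsilon$. As $\varepsilon/\xi\to0$, the EE of half of an infinite chain is

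$$S_{\rm lat}=\begin{cases}2S_z+o(1),& z\text{ even},\\[2pt] \frac13\log\dfrac{4\xi}\varepsilon+2S_z+o(1),& z\text{ odd}.\end{cases} \tag{8}$$

For the third result, define

$$c(a)=\frac6\pi\int_{-\infty}^\infty s\Big(\frac a{\cosh\pi x}\Big)dx,\qquad c_*=c(1/\sqrt2).$$

This function is the effective central charge that Eisler and Peschel found for a defect [11]. It satisfies $c(1)=1$, and their dilogarithm formula gives $c_*\approx0.59$.

**Result 3.** For all real $z\ge1$ and $\nu\in\{0,1\}$, an interval of length $l$ and the half-line have

$$S(l)=\frac{2c_*}3\log\Big(1+\min\Big(\frac l\xi,z\Big)\Big)+\frac\nu3\log\big(\Lambda\min(l,\xi)\big)+O(1), \tag{9}$$

$$S_{\rm half}=\frac{c_*}3\log z+\frac\nu6\log(\Lambda\xi)+O(1). \tag{10}$$

For $\nu=1$ we assume $\Lambda\xi\ge2$ and $\Lambda l\ge1$. The errors are bounded independently of $z$, $l$, $\xi$ and $\Lambda$. Equation (9) includes the massless case $\xi=\infty$, where it reduces to the even–odd law of [1].

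## 3 Exact solution for integer $z$

We will show that, for real $u$,

$$\operatorname{Tr}\Big[\log\big(1+\sinh^2\tfrac u2\,Y^2\big)-\log\big(1+\sinh^2\tfrac u2\,Y_{\rm ref}^2\big)\Big]=2\log\chi_z(u). \tag{11}$$

### 3.1 The Riemann–Hilbert problem

Let

$$F_u(C)=\frac{e^uC}{1+(e^u-1)C}-C .$$

From $Y^2=4C(1-C)$ we get

$$\partial_u\log\big(1+\sinh^2\tfrac u2\,Y^2\big)=F_u(C)-F_{-u}(C). \tag{12}$$

Put $G=1+(e^u-1)\Pi(k)$. Suppose that a $2\times2$ matrix $\Psi(k)$ is analytic off the real axis and bounded with bounded inverse, and that its boundary values satisfy $\Psi_-=G\Psi_+$. Such a $\Psi$ is unique up to a constant right factor, by Liouville's theorem.

The operators $\Psi_+P\Psi_+^{-1}$ and $P(PGP)^{-1}PG$ are idempotents with the same range $\operatorname{ran}P$ and the same kernel $G^{-1}\ker P$. They are therefore equal. Using $GU=e^uU$, we find

$$F_u(C)=U^*\big(\Psi_+P\Psi_+^{-1}-P\big)U .$$

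The $\Psi_+$ constructed below is smooth. Hence $F_u(C)$ has a continuous kernel, with diagonal

$$F_u(C)(k,k)=-\frac1{2\pi i}\operatorname{tr}\big(\Pi\,\Psi_+'\Psi_+^{-1}\big). \tag{13}$$

### 3.2 The curve and its periods

The spectral curve is $y^2=k^{2z}+1$, of genus $z-1$. Its branch points are equally spaced on the unit circle. We cut it along the $z$ arcs centered at $\zeta^{a+1/2}$ and take $y(0)=1$ on the first sheet. Let $\infty_\pm$ be the points where $y/k^z\to\pm1$.

The ray $\Gamma_a=\zeta^a\mathbb R_+$ on the first sheet passes through the gap at $\zeta^a$ and ends at $\infty_+$. For $a=1,\dots,z-1$, let $\alpha_a=\Gamma_a-\Gamma_0$. Let $\beta_a$ run counterclockwise along that gap on the first sheet and back on the second. These cycles form a canonical basis. We denote the normalized holomorphic differentials by $\omega_a$, the period matrix by $\tau$, and the theta function by $\theta(v)=\sum_ne^{i\pi n\cdot\tau n+2\pi i\,n\cdot v}$.

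Set $\eta_j=k^{j-1}dk/y$. For $0<j<z$, two Euler beta integrals give

$$I_j\equiv\int_0^\infty\frac{t^{j-1}dt}{\sqrt{1+t^{2z}}},\qquad \int_0^1\frac{t^{j-1}dt}{\sqrt{1-t^{2z}}}=I_j\cos\frac{\pi j}{2z}.$$

Deform a gap onto the two radii through its endpoints. This gives

$$\int_{\Gamma_a}\eta_j=\zeta^{ja}I_j,\qquad\oint_{\beta_a}\eta_j=2i\sin\frac{\pi j}z\,\zeta^{ja}I_j .$$

For any $n\in\mathbb C^z$, the differential $\omega[n]=\sum_{j=1}^{z-1}\hat n_j\eta_j/I_j$ therefore has $\alpha_a$-period $n_a-n_0$. For integer $n$ with $n_0=0$ it equals $\sum_an_a\omega_a$, so

$$n\cdot\tau n=\sum_an_a\oint_{\beta_a}\omega[n]=2iz\sum_{j=1}^{z-1}\sin\frac{\pi j}z\,|\hat n_j|^2 .$$

Thus $e^{i\pi n\cdot\tau n}=W(n)$.

Let $\gamma$ be the lift of the real axis with $y>0$, oriented from left to right. Then $\int_\gamma\eta_j=(1-(-1)^j)I_j$, so $\int_\gamma\omega[n]=L(n)$. Using the symmetry $n\to-n$, we obtain

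$$\frac{\theta(v)}{\theta(0)}=\langle e^{uL}\rangle,\qquad v_a=-\frac u{2\pi i}\int_\gamma\omega_a . \tag{14}$$

### 3.3 Solution of the problem

We use two classical facts [12,13].

**(a)** Let $E$ be the prime form. The differential $\omega_{p,q}(p')=d_{p'}\log[E(p',p)/E(p',q)]$ has residue $+1$ at $p$ and $-1$ at $q$. It is unchanged when $p$ goes around $\alpha_a$, and gains $2\pi i\,\omega_a$ when $p$ goes around $\beta_a$. The bidifferential $B(p',p)=d_{p'}d_p\log E(p',p)$ has zero $\alpha$-periods.

**(b)** Since $\theta(0)\neq0$, the zeros of $p\mapsto\theta(\int_q^p\omega)$ form the unique effective divisor equivalent to $\mathcal D+q$, where $\mathcal D$ is the Riemann divisor. Our basis is built from loops around cuts and lifts of gaps. For such a basis, $\mathcal D$ is equivalent to the sum of $z$ alternate branch points minus $q+\tilde q$. The tilde denotes the exchange of sheets.

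These alternate branch points are the zeros of the degree-$z$ function $\varphi=(k^z+i)/y$. The fibre of $\varphi$ through $\tilde q$ consists of the points $\rho^j\tilde q$, where $\rho(k,y)=(\zeta k,y)$. By (b), the zeros of $\theta(\int_q^p\omega)$ are therefore

$$p=\rho^j\tilde q,\qquad j=1,\dots,z-1. \tag{15}$$

Assume for now that $\theta(v)\neq0$, and define

$$\Phi(p,q)=\frac{\theta(0)\,\theta\big(v+\int_q^p\omega\big)}{\theta(v)\,\theta\big(\int_q^p\omega\big)}\exp\Big(-\frac u{2\pi i}\int_\gamma\omega_{p,q}\Big).$$

Around $\beta_a$ the theta quotient gains $e^{-2\pi iv_a}$ and the exponential gains $e^{2\pi iv_a}$. So $\Phi$ is single valued for $p\notin\gamma$, with simple poles at (15). By the Plemelj formula, $\Phi_-=e^u\Phi_+$ on $\gamma$.

For odd $z$, the contour $\gamma$ runs from $\infty_-$ to $\infty_+$. Near its ends $\Phi$ behaves like a purely imaginary power of $k$, and so stays bounded.

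Extend the band projector to the curve by $\Pi(p)=\frac12(1+h(k)/y)$. For a generic $k_0$ in the upper half-plane, put

$$\Psi(k)=\sum_{p\text{ over }k}\ \sum_{q\text{ over }k_0}\Pi(p)\Pi(q)\,\Phi(p,q).$$

This construction is of the type used in [14]. We check that it solves the problem.

- The matrix $h$ depends only on $k^z$, so $\Pi(p)\Pi(q)$ vanishes at the points (15). This cancels the poles of $\Phi$.
- At a branch point each term has at most a simple pole in the local parameter. The sum over sheets is even in that parameter, hence regular.
- On the real axis only the term with $p\in\gamma$ jumps, so $\Psi_-=G\Psi_+$.
- We have $\Psi(k_0)=1$. The determinant is bounded and jumps by the constant $e^u$, so it is a nonzero constant in each half-plane. Hence $\Psi^{-1}$ is bounded.

Now differentiate at $k=k_0$. The terms with a derivative of $\Pi$ drop out of the trace in (13), because $\Pi\Pi'\Pi=0$. What remains is $d_p\log\Phi(p,q)$ at $p=q$. Since $\theta$ is even, letting $q$ approach $\gamma$ gives

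$$F_u(C)(k,k)\,dk=-\frac1{2\pi i}\sum_a\partial_a\log\theta(v)\,\omega_a+\frac u{4\pi^2}\,\Omega,\qquad\Omega=-\int_{p'\in\gamma}B(p',\cdot). \tag{16}$$

By (14), the first term integrates along $\gamma$ to $\partial_u\log\langle e^{uL}\rangle$.

For even $z$, we have $\gamma=-\alpha_{z/2}$, and so $\Omega=0$.

For odd $z=2M+1$, the differential $\Omega$ has residues $\mp1$ at $\infty_\pm$, as does $\eta_z$. Hence $\Omega=\eta_z+\omega[w]$ for some $w\in\mathbb C^z$. Consider the loops around the $z-1$ cuts that miss the real axis. They do not meet $\gamma$, so by (a) the periods of $\Omega$ around them vanish.

By rotation symmetry, $\eta_z$ has period $2\pi i/z$ around every cut. The period of $\omega[w]$ around the cut between $\Gamma_a$ and $\Gamma_{a+1}$ is $w_a-w_{a+1}$. We may therefore take $w_a=2\pi ia/z$ for $|a|\le M$. This gives

$$\hat w_j=\frac{(-1)^{j+1}\pi}{z\sin(\pi j/z)},\qquad L(w)=\frac\pi z\sum_{j=1}^{z-1}\frac1{\sin(\pi j/z)} .$$

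The integral of $\eta_z$ over the part of $\gamma$ with $|k|<\Lambda$ is

$$\frac2z\operatorname{arsinh}\Lambda^z=2\log\Lambda+\frac2z\log2+o(1).$$

Subtracting the case $z=1$ leaves $\int_\gamma(\Omega-\Omega_{\rm ref})=2b_z$.

For either parity, $F_u(C)-F_u(C_{\rm ref})$ is trace class, since $C-C_{\rm ref}$ is. Its kernel is continuous, so its trace is the integral of its diagonal. Equation (16) now gives

$$\operatorname{Tr}\big[F_u(C)-F_u(C_{\rm ref})\big]=\partial_u\log\chi_z(u).$$

Together with (12) and the evenness of $\chi_z$, this proves (11) on the largest interval around $u=0$ where $\theta(v)\ne0$. The left side of (11) is real and continuous for all real $u$. So $\theta(v)$ never vanishes, and (11) holds on $\mathbb R$.

Inserting (11) into (2) gives (7). The exchange of integrals is allowed because $|\partial_\sigma\log(1+\sigma^2t^2)|\le\min(t,2t^2)$ for $|\sigma|\le1$.

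For even $z$, equation (11) is an identity between entire functions:

$$\prod_\epsilon\Big(1+\frac{\sinh^2(u/2)}{\cosh^2(\epsilon/2)}\Big)=\chi_z(u)^2 .$$

The levels come in pairs $\pm\epsilon$, because $\sigma_3$ anticommutes with $h$. Setting $u=i\pi+\epsilon$ gives the statement about the spectrum. This completes the proof of Result 1.

### 3.4 Small values of $z$

For $z=2$, we have $\chi_2\propto\sum_ne^{-\pi n^2+un}$, so the levels are the odd multiples of $\pi$. We use the classical evaluations

$$\prod_{n\ge1\ \rm odd}(1+e^{-\pi n})=2^{1/4}e^{-\pi/24},\qquad\sum_{n\ge1\ \rm odd}\frac n{e^{\pi n}+1}=\frac1{24}.$$

They give

$$S_2=\tfrac12\log2 .$$

A long interval thus carries exactly one bit of entanglement for every $m>0$, although it carries none at $m=0$.

For $z=3$, the heights form the Eisenstein integers:

$$\chi_3(u)\propto e^{b_3u^2/4\pi^2}\sum_{\lambda\in\mathbb Z[\zeta]}e^{-2\pi|\lambda|^2/\sqrt3+2u\lambda/3},\qquad b_3=\frac{2\pi}{3\sqrt3}-\frac23\log2 .$$

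For $z=4$, put $N_1=n_0-n_2$, $N_2=n_1-n_3$ and $N_3=n_0-n_1+n_2-n_3$. These range over all integers with even sum, and

$$W=e^{-\pi(N_1^2+N_2^2)/\sqrt2-\pi N_3^2/2}.$$

Sum over $N_2$ and $N_3$ using the singular moduli $k_2=\sqrt2-1$ and $k_4=(\sqrt2-1)^2$. The levels are then the real solutions of

$$\theta_4(i\epsilon/2)+(\sqrt2-1)^{3/2}\,\theta_3(i\epsilon/2)=0,$$

where the Jacobi theta functions have nome $e^{-\pi/\sqrt2}$.

## 4 Lattice results

The discretization of [1] replaces $k$ by $\sin(\varepsilon k)/\varepsilon$. The half-chain projector is the Hardy projector in the variable $e^{i\varepsilon k}$. The Cayley transform $\kappa=\frac2\varepsilon\tan\frac{\varepsilon k}2$ maps it unitarily to $P$, and turns the symbol into

$$\varphi\Big(\frac\kappa{1+\varepsilon^2\kappa^2/4}\Big).$$

Write $r=e^{i\vartheta}$ with $\vartheta(\pm\infty)=0$. Choose a smooth $2\pi$-periodic function $\varrho$ that equals $1$ near $0$ and satisfies $\varrho(x)+\varrho(x+\pi)=1$. The lattice version of $r$ factorizes as $r_1r_2$, with

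$$r_1=e^{i\varrho(\varepsilon k)\vartheta},\qquad r_2=e^{i\varrho(\varepsilon k+\pi)\vartheta},$$

where $\vartheta$ is evaluated at $\sin(\varepsilon k)/\varepsilon$.

The function $r_1-1$ is supported in $|\kappa|\le C/\varepsilon$. It obeys $|\partial_\kappa^n(r_1-1)|\le C(1+|\kappa|)^{-1-n}$ for $n\le2$, uniformly in $\varepsilon$, and converges to $r-1$ locally in $C^2$. By (A.1) and dominated convergence, $\|[P,r_1-r]\|_1\to0$. By (4), multiplying the lattice reference symbol by $r_1$ therefore adds $S_z+o(1)$ to the EE.

Next shift $k\to k+\pi/\varepsilon$, which commutes with the half-chain projector. The same argument now applies to $r_2$, with the limiting symbols reflected by $k\to-k$. Reflection sends $P$ to $1-P$ and $Y$ to $-Y$, and so leaves $S_z$ unchanged. This second contribution is the fermion doubler. We conclude that

$$S_{\rm lat}=S_{\rm lat,ref}+2S_z+o(1).$$

For even $z$, the reference entropy is zero. For odd $z$, we need the $z=1$ chain. In the variable $w=e^{i\varepsilon k}$, its $\varphi^2$ has one zero and one pole in the unit disc, at $\mp(\sqrt{1+\varepsilon^2}-\varepsilon)$. An automorphism of the disc preserves the EE [7]. Up to a constant phase, it brings this symbol to the form

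$$\varphi^2=\frac{1+\lambda/w}{1+\lambda w},\qquad\lambda=\frac1{\sqrt{1+\varepsilon^2}} .$$

This is the symbol of the disordered transverse Ising chain. For a complex fermion, the EE is twice Peschel's half-chain value [15]:

$$S=\frac1{12}\Big[\log\frac{16}{\lambda^2\lambda'^2}+\frac4\pi(\lambda^2-\lambda'^2)K(\lambda)K(\lambda')\Big],\qquad\lambda'^2=1-\lambda^2, \tag{17}$$

with $K$ the complete elliptic integral. As $\varepsilon\to0$ this is $\frac13\log(4/\varepsilon)+o(1)$, which proves Result 2.

Formula (17) also checks Section 3 independently. A Möbius map takes the continuum $z=2$ symbol to the Ising form with $\lambda=1/\sqrt2$. Then (17) gives $\frac1{12}\log64=\frac12\log2$.

## 5 Continuous and large $z$

At large $z$, the symbol $\varphi$ turns by a right angle within a distance $1/z$ of each of the points $k=\pm1$. We first compute the entropy of one smoothed jump, and then show that the jumps contribute additively.

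### 5.1 A single jump

Consider

$$g_{t_0,t_1}(k)=\frac1\pi\int_{t_0}^{t_1}\frac{k\,dt}{k^2+t^2}=\frac1\pi\Big(\arctan\frac k{t_0}-\arctan\frac k{t_1}\Big).$$

For $|J|\le2$ and $A=[0,l]$, we claim that

$$\mathcal S\big(J[1_A,g_{t_0,t_1}]\big)=\frac{c(|J|/2)}3\log^+\frac{t_1}{\max(t_0,1/l)}+O(1) \tag{18}$$

uniformly, where $\log^+=\max(\log,0)$. For the half-line, the claim is $\frac16c(|J|/2)\log(t_1/t_0)+O(1)$.

Up to a phase, the position-space kernel of $g$ is

$$\frac{\operatorname{sgn}(x-x')}{2\pi}\int_{t_0}^{t_1}e^{-t|x-x'|}dt .$$

The commutator has four blocks, which connect $A$ with its left and right exteriors. For fixed $t$, each block has rank one. Its trace norm is at most $\sqrt{l/2t}$, so the range $t<1/l$ contributes $O(1)$. By (3) we may assume $t_0\ge1/l$.

In each block, we may now replace $A$ either by its nearer half or by a full half-line. The cost in trace norm is at most $\int_{1/l}^\infty e^{-tl/2}dt/t=O(1)$. After the first replacement, the four blocks have orthogonal initial spaces and orthogonal final spaces, so their entropies add. After the second, each block is the operator on $\mathbb R_+$ with kernel $\frac1{2\pi}\int_{t_0}^{t_1}e^{-t(x+x')}dt$.

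This operator has the same nonzero spectrum as the kernel $1/[2\pi(t+t')]$ on $[t_0,t_1]$. In the variable $\log t$, the latter is a convolution with Fourier multiplier $1/(2\cosh\pi x)$, restricted to an interval of length $T=\log(t_1/t_0)$.

Let $\Sigma(T)$ be $\mathcal S$ of $J$ times this operator. Szegő's theorem [16] gives

$$\lim_{T\to\infty}\frac{\Sigma(T)}T=\frac1{2\pi}\int s\Big(\frac{|J|}{2\cosh\pi x}\Big)dx=\frac{c(|J|/2)}{12}.$$

By (A.1), the blocks of the convolution between complementary half-lines are trace class. So (3) gives $|\Sigma(T+T')-\Sigma(T)-\Sigma(T')|\le C$. Repeated doubling of $T$ then yields $|\Sigma(T)-Tc(|J|/2)/12|\le C$. An interval has four blocks and the half-line has two, which proves both claims.

### 5.2 Adding the jumps

Appendix A shows that the symbol, regulated when $\nu=1$, can be written as

$$J_+\,g_{1/z,1}(k-1)+J_-\,g_{1/z,1}(k+1)+2\nu\,g_{1,\Lambda}(k)+\delta\varphi(k). \tag{19}$$

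Here $J_+=1-i$ and $J_-=i-(-1)^\nu$, so $|J_\pm|=\sqrt2$. The remainder satisfies $\|[P,\delta\varphi]\|_1=O(1)$ uniformly. Since $1_A=P-e^{ikl}Pe^{-ikl}$, every half-line estimate below holds for the interval with a factor of two.

Each term $g(k-k_0)$ is an integral over $t$ of the functions $(k-w)^{-1}$, with $w=k_0\pm it$. The commutator $[P,(k-w)^{-1}]$ has rank one. Its kernel is proportional to $(k-w)^{-1}(k'-w)^{-1}$, and $\|(k-w)^{-1}\|_2=\sqrt{\pi/t}$.

Restricting the first two commutators to the momenta $|k\mp1|<\frac12$ therefore costs at most $C\int_0^1t^{-1/2}dt$ in trace norm. Restricting the third to $|k|>2$ costs at most $C\int_1^\infty t^{-3/2}dt$.

The three momentum ranges are disjoint. By (3), the three entropies add up to an error $O(1)$. Translations in $k$ commute with $1_A$, so (18) applies to each term. This gives (9) and (10).

At $m=0$ and $\nu=1$, the symbol is $2g_{0,\Lambda}$ plus a remainder of the same kind, and (18) applies directly. At $m=0$ and $\nu=0$, the symbol is constant. This completes the proof of Result 3.

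### 5.3 Consequences

Combining (4) with (10) gives, for both parities,

$$S_z=\frac{c_*}3\log z+O(1).$$

Next, (2) shows that $s(\sigma)/\sigma^2$ is strictly decreasing in $\sigma>0$. Hence $c(a)>a^2c(1)$ for $0<a<1$. In particular,

$$2c_*>1,$$

and this inequality needs no numerical input.

Now take $\nu=1$, which covers odd $z$ in [1] and all $z$ in [3]. Compare the massive and massless theories with the same cutoff, at $l=z\xi$. Equation (9) gives

$$S_{m>0}(l)-S_{m=0}(l)=\frac{2c_*-1}3\log z+O(1)\ \longrightarrow\ +\infty\qquad(z\to\infty). \tag{20}$$

The massless EE is therefore not an upper bound in the continuum theory. The coefficient in (20) is only about $0.06$, so there is no conflict with numerics at moderate $z$.

The same formula controls the entropic $c$-function $3l\,\partial_lS$. Its mean in $\log l$ over $\xi<l<z\xi$ is $2c_*+O(1/\log z)$, which exceeds the ultraviolet value $\nu$ at large $z$. The entropic $c$-theorem of relativistic theories [17] thus fails for these flows.

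## 6 Conclusion

A mass makes the EE of Lifshitz fermions depend on the value of $z$, and not only on its parity. For integer $z$, the half-line and long-interval entropies are given exactly by (7), and their lattice counterpart by (8). For real $z$, the law (9) separates two effects. The parity of the kinetic term governs distances below $\xi$. Between $\xi$ and $z\xi$, both parities have the same effective central charge $2c_*\approx1.18$.

We have not computed the bounded term in (9), nor the smallest $z$ at which a mass increases the EE for $\nu=1$. It would also be of interest to extend Section 3 to finite temperature, where the jump across $\gamma$ is no longer constant.

## A Trace-norm estimates

Write $\|g\|_*=\|[P,g]\|_1$. This seminorm vanishes on constants and is invariant under translations and dilations. Peller's theorem [18] implies

$$\|g\|_*\le C\iint\frac{|g(k+t)-2g(k)+g(k-t)|}{t^2}\,dk\,dt\le C'\big(d^{-1}\|g\|_{L^1}+d\,\|g''\|_{L^1}\big)$$

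for every $d>0$. The second step bounds the $k$-integral of the second difference by $\min(t^2\|g''\|_{L^1},4\|g\|_{L^1})$.

Fix $k_0$ and $\delta\ge0$, and put $d(k)=\delta+|k-k_0|$. A smooth partition of unity that is dyadic in $d$ gives

$$\|g\|_*\le C\int\big(|g|+d\,|g'|+d^2|g''|\big)\frac{dk}d . \tag{A.1}$$

We now bound the remainder in (19). Let $\mathsf A(k)=\frac1\pi\arctan k$. For the unregulated symbol, put

$$e_1=\varphi-(1-\nu)-J_+\mathsf A(z(k-1))-J_-\mathsf A(z(k+1)).$$

The piecewise constant large-$z$ limits of these terms cancel. Split $e_1$ with a fixed smooth partition of unity. Below, $n\le2$.

- **The regions $|k\mp1|\le\frac12$.** Here $\varphi$ is a fixed function of $z\log|k|$ that reaches its limits exponentially fast. With $d=1/z+|k\mp1|$, we get $d^n|\partial^ne_1|\le C/(zd)$. The integral in (A.1) is then uniformly bounded.
- **The region at distance at least $\frac14$ from $\pm1$.** The deviation of $\varphi$ from its limit satisfies $|k|^n|\partial^n(\cdot)|\le Cz^2\min(|k|,1/|k|)^z$. By (A.1) with $d=|k|$, it contributes at most $Cz(4/5)^z$. The deviations of the arctangents satisfy $|\partial^n(\cdot)|\le C(1+|k|)^{-1-n}$ and contribute $O(1)$.

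Hence $\|e_1\|_*=O(1)$.

Next use the identities

$$\mathsf A(zk)=g_{1/z,1}(k)+\mathsf A(k),\qquad\mathsf A(k)=g_{1,\Lambda}(k)+\mathsf A(k/\Lambda).$$

Since $J_++J_-=2\nu$, the function $J_+\mathsf A(k-1)+J_-\mathsf A(k+1)-2\nu\mathsf A(k)$ decays at infinity. It does not depend on $z$ or $\Lambda$, and has finite seminorm by (A.1). This settles the case $\nu=0$.

For $\nu=1$, the terms left over, including the regulator, are

$$\Big[2\mathsf A(x)+\operatorname{sgn}(x)\big(R(x)-1\big)\Big]_{x=k/\Lambda}+(\varphi-\operatorname{sgn}k)\big(R(k/\Lambda)-1\big).$$

The bracket is a fixed smooth function equal to $i+O(1/|x|)$ at both ends. By (A.1) and dilation invariance, its seminorm is finite and independent of $\Lambda$. It is the only remainder in the massless case. The last term is supported in $|k|\ge2$ and obeys the bound found in the second region above. Thus $\|\delta\varphi\|_*=O(1)$, uniformly in $z\ge1$ and $\Lambda\ge2$.
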